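\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\newenvironment{result}[1]{\begin{quote}{\bf Theorem #1.}\ \itshape}{\end{quote}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The obstruction problem for matrix factorisations on K3}
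\vspace{1cm}

{\bf Abstract}
\end{center}

\noindent
The obstructions to extending a matrix factorisation under a bulk
deformation are determined to all orders for superpositions of stable
branes of equal phase in Landau-Ginzburg orbifolds with $c=6$. After a
field redefinition they reduce to a quadratic moment map equation, whose
level is given by explicitly computable periods. It follows that such a
brane extends, with fractional powers of the bulk parameter allowed, if and
only if its multiplicity vector is a sum of positive roots with vanishing
period. A square root always suffices, and it can be avoided precisely when
every constituent is uncharged under the perturbation. The first order
problem is solved for arbitrary factorisations.

\section{Introduction}

The B-type D-branes of a Landau-Ginzburg model are described by odd
polynomial matrices $Q$ whose square is the superpotential,
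$Q^2=W\cdot\one$ \cite{KL1,BHLS}. Since $W$ can be varied freely, this
language is well adapted to the question of which branes survive a change
of the closed string moduli. Given a perturbation $W+V(\psi)$ with
$V(0)=0$, one looks for a family
\be\label{problem}
Q(\phi)^2=\bigl(W+V(\psi(\phi))\bigr)\cdot\one\ ,\qquad Q(0)=Q\ ,
\ee
where $\psi(\phi)$ is a non-zero power series without constant term. We say
that $Q$ {\it extends} if a formal solution exists for some $\psi(\phi)$,
and that it {\it extends analytically} if one exists for $\psi=\phi$. The
problem can be attacked order by order \cite{HW,KS}, but there is a new
condition at each order.

For K3 surfaces, Brunner, Gaberdiel and Keller \cite{BGK} showed that a
brane which extends analytically carries no charge under the RR ground
state associated to $V'(0)$. They also found a superposition of two branes
for which this condition is not sufficient. They left the general problem
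open, and reported no example in which a higher order obstruction matters.

In this paper we shall give a condition that is both necessary and
sufficient. Consider $Q=\bigoplus_i Q_i^{\oplus n_i}$, where the open string
spectrum among the $Q_i$ contains nothing in negative degree, and only the
identity operators in degree zero. Every direct sum of stable branes of
equal phase is of this form. The degree one open strings define a quiver,
and hence a root system. To each $Q_i$ we attach a power series
$\varpi_i(\psi)$, its period, which is given by a residue formula and whose
linear term is the RR charge. Our main result is
\be\label{main}
Q\ \hbox{extends}\quad\Longleftrightarrow\quad
n\ \hbox{is a sum of positive roots $\beta$ with}\
\sum_i\beta_i\,\varpi_i(\psi)\equiv0\ .
\ee
In that case there is a convergent solution with $\psi=\phi^2$. There is one
with $\psi=\phi$ if and only if, in addition, each $Q_i$ is uncharged.
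Behind this lies the fact that, for any number of bulk parameters, the full
set of obstructions is equivalent to
\be\label{moment0}
\sum_{\alpha}[z_\alpha,z_{\alpha^*}]
=\bigoplus_i\varpi_i(\psi)\,\one_{n_i}
\ee
in suitable open string coordinates $z$. The same equation governs all bound
states of the $Q_i$.
\smallskip

Two special cases have been understood since \cite{BGK}. The first is that
of a single brane with only scalar endomorphisms and no strings of negative
degree. It extends as long as its charge remains of Hodge type
\cite{Perry1}. This is an instance of the semiregularity theorem
\cite{BF,Pridham}, which Perry has recently established for noncommutative
varieties, together with an equivariant version \cite{Perry2}. On K3 the
semiregularity map has a one-dimensional target, so it controls only one of
the $\sum_i n_i^2$ obstructions of a superposition, namely the trace of
(\ref{moment0}). We shall see that the Hodge condition is indeed not
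sufficient in general. The second case is that of a fixed bulk theory, where
(\ref{moment0}) with vanishing right hand side follows from the formality
theorems of \cite{BZ,BMM,Davison,CPZ}, see also \cite{AS}. Our result covers
the situation in which the brane is not semiregular and the bulk theory
varies as well.

Equation (\ref{moment0}) has the form that one would expect from branes on
ALE spaces \cite{DM}, and it is the relation of a deformed preprojective
algebra \cite{CBH}. Such relations have also been derived from bulk
deformed Floer theory on plumbings of spheres \cite{HLT}, and the general
structure and deformation theory of Calabi-Yau algebras is developed in
\cite{VdB,TV}. What is new here, to our knowledge, is the proof that
(\ref{moment0}) is exact for compact models, with the level identified to
all orders, and the resulting criterion. The passage from the moment map
equation to roots uses Kac's theorem \cite{Kac} and an argument of
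Crawley-Boevey \cite{CB}.
\smallskip

Section 2 fixes our conventions and states the known results on which we
rely. In section 3 we treat the first order problem, define the periods, and
prove (\ref{moment0}) and (\ref{main}). Section 4 applies this to the
quartic. There we find a second order obstruction, show that the
counterexample of \cite{BGK} extends in $\sqrt\psi$, and settle the fate of
superpositions of line branes along the orbifold line. Section 5 contains
our conclusions, and three technical steps are carried out in the appendix.

\section{D-branes on K3 and their quivers}

\subsection{Fundamentals}

Let $S=\BC[x_1,\dots,x_N]$ with $N$ even, and give $x_i$ the degree
$q_i=2w_i/H$, where $w_i$ and $H$ are positive integers. The superpotential
$W$ is homogeneous of degree $2$ and has an isolated critical point at the
origin. We write $W_i=\partial_iW$, and assume that $c=6$, which means
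\be\label{c6}
\sum_i(1-q_i)=2\ .
\ee
This covers all quasi-smooth K3 hypersurfaces in weighted projective space,
whether of Fermat type or not, as well as cubics in six variables.

A brane of the $\ZZ_H$ orbifold is a graded factorisation
\cite{Walcher,Orlov}. It consists of a graded free $S$-module
$M=M^0\oplus M^1$ of finite rank, with the degrees of $M^k$ in
$k+\frac2H\ZZ$, and an odd endomorphism $Q$ of degree $1$ with $Q^2=W$. All
factorisations and their deformations are understood to be graded. We denote
by $C^k(Q,Q')$ the finite dimensional space of $S$-linear maps $M\to M'$ of
degree $k$ and parity $k$ mod $2$. The graded commutator with the
factorisations defines the BRST differential $\delta$, whose cohomology we
call $\Ext^k(Q,Q')$.

For a rational function $g$ whose denominator is a product of powers of the
$W_i$, let
\be
\oint g=\frac1{(2\pi i)^N}\int_{|W_1|=\dots=|W_N|=\epsilon}
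g\,dx_1\cdots dx_N
\ee
be the Grothendieck residue. It vanishes if $g$ is a total derivative, if
one of the $W_i$ is absent from the denominator, or if $g$ is homogeneous of
degree different from $-\sum_iq_i$. By (\ref{c6}), a homogeneous polynomial
$f$ can therefore have $\oint f/(W_1\cdots W_N)\neq0$ only if its degree is
$4$.

We let the $dx_i$ anticommute with odd matrices, and write
$(\,\cdot\,)_{\rm top}$ for the coefficient of $dx_1\cdots dx_N$. The disc
correlator \cite{KL2} is
\be\label{disc}
\langle a\rangle=\frac1{N!}\oint
\frac{\Str\bigl(a\,(dQ)^N\bigr)_{\rm top}}{W_1\cdots W_N}\ .
\ee
It descends to cohomology, where it is graded cyclic and defines a
non-degenerate pairing \cite{Murfet}. Since $(dQ)^N_{\rm top}$ has degree
$2$, this pairing restricts to a duality
\be\label{serre}
\Ext^{2-k}(Q',Q)\times\Ext^k(Q,Q')\longrightarrow\BC\ .
\ee
The RR charge with respect to a polynomial $V$ of degree $2$ is
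$\ch(Q)(V)=\langle V\cdot\one\rangle$. Up to a sign convention this is the
charge used in \cite{BGK}, see \cite{PV}.

We shall also use Orlov's theorem \cite{Orlov} that
$Q\mapsto{\rm coker}(Q:M^1\to M^0)$ is an equivalence from the homotopy
category of graded factorisations to the graded singularity category of
$S/(W)$. It provides a linear functor ${\rm st}$ from finitely generated
graded $S/(W)$-modules to that homotopy category, with
${\rm st}({\rm coker}\,Q)\cong Q$ naturally in $Q$.

\subsection{Superpositions, bound states and roots}\label{quiver}

Following \cite{Kawamata}, we call $Q_1,\dots,Q_r$ a {\it simple collection}
if
\be\label{simple}
\Ext^{k}(Q_i,Q_j)=0\quad(k<0)\ ,\qquad\Ext^0(Q_i,Q_j)=\delta_{ij}\,\BC\ .
\ee
Distinct stable objects of equal phase, for any Bridgeland stability
condition, have this property, since they are simple objects of an abelian
subcategory of a heart. Only (\ref{simple}) will be used below. For
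$n\in\NN^r$ we write $Q_n=\bigoplus_iQ_i^{\oplus n_i}$ for the
superposition. By a {\it bound state} we mean an iterated cone, that is, a
factorisation $Q_n+Z$ of $W$ in which $Z$ is strictly block upper triangular
for some ordering of the summands.

By (\ref{serre}), $\Ext^2(Q_i,Q_j)$ vanishes for $i\ne j$. For $i=j$ it is
spanned by a class $\omega_i$ with $\langle\omega_i\rangle=1$. On
$\bigoplus_{i,j}\Ext^1(Q_j,Q_i)$ the pairing is symplectic. We choose a
basis $\xi_\alpha,\xi_{\alpha^*}$, with each element in a single summand,
for which the only non-zero pairings are
\be\label{darbouxbasis}
\langle\xi_\alpha\xi_{\alpha^*}\rangle
=-\langle\xi_{\alpha^*}\xi_\alpha\rangle=1\ .
\ee
To $\xi_\gamma\in\Ext^1(Q_j,Q_i)$ we assign an arrow $\gamma:j\to i$. The
arrows $\alpha$ form a quiver $\Gamma$, possibly with loops. Together with
the opposite arrows $\alpha^*$ they form its double $\bar\Gamma$.

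The Witten index gives the symmetric form
\be
(\beta,\beta')=2\sum_i\beta_i\beta'_i
-\sum_{i,j}\beta_i\beta'_j\dim\Ext^1(Q_i,Q_j)
\ee
on $\ZZ^r$. The Weyl group is generated by the reflections in those unit
vectors $\epsilon_i$ for which $(\epsilon_i,\epsilon_i)=2$. A {\it positive
root} is a vector in $\NN^r$ that is a Weyl image either of such an
$\epsilon_i$, or of a non-zero $\beta\in\NN^r$ with connected support and
$(\beta,\epsilon_j)\le0$ for all $j$. Kac's theorem \cite{Kac} says that,
over an algebraically closed field, the dimension vectors of the
indecomposable representations of $\Gamma$ are exactly the positive roots.

\section{The deformation problem}

\subsection{The first order}

At first order one has to solve $\{Q,Q'\}=V\cdot\one$, where $V$ is a
polynomial of degree $2$. Here no assumption on the brane is needed.

\begin{result}{A}
A graded factorisation extends to first order under $W+\psi V$ if and only
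if each of its indecomposable summands is uncharged with respect to $V$.
\end{result}

This is analogous to the Weil-Atiyah criterion for holomorphic connections
\cite{Atiyah}. To prove it we may take $Q$ to be indecomposable, since
$V\cdot\one$ is exact on a direct sum precisely when it is exact on each
summand. By (\ref{serre}), exactness is equivalent to $\langle Va\rangle=0$
for all closed $a\in C^0(Q,Q)$. These $a$ form a finite dimensional algebra
without non-trivial idempotents. Hence $a=c\one+\nu$ with $c\in\BC$ and
$\nu$ nilpotent, and it remains to show that $\langle V\nu\rangle=0$.

For a degree zero endomorphism $f$ of a finitely generated graded
$S/(W)$-module, put $t(f)=\langle V\,{\rm st}(f)\rangle$. Factor $f$ through
its image as $f=\iota\pi$. Cyclicity gives
\be
t(f)=t(\pi\iota)=t(f|_{{\rm im}f})\ .
\ee
If $f$ is nilpotent, repeating this step leads to the zero module, so that
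$t(f)=0$. Taking for $f$ the map that $\nu$ induces on ${\rm coker}\,Q$
finishes the proof.

\subsection{The period of a factorisation}

From now on $R=\BC[[\psi_1,\dots,\psi_\ell]]$, and $V$ is a polynomial of
degree $2$ with coefficients in the maximal ideal of $R$. The operators
$D_i=W_i+\partial_i$ commute. On formal sums of homogeneous rational
functions of decreasing degree they have the inverses
\be\label{Dinv}
D_i^{-1}=\sum_{k\ge0}\bigl(-W_i^{-1}\partial_i\bigr)^k\,W_i^{-1}\ ,
\ee
because $W_i^{-1}\partial_i$ lowers the degree by $2$. For $f\in S[[\psi]]$
we define
\be
\J(f)=\oint f\;D_1^{-1}\cdots D_N^{-1}\,e^{V}\ \in R\ .
\ee
At each order in $\psi$ only finitely many terms have the right degree to
contribute. The {\it period} of $Q$ is
\be\label{period}
\varpi_Q=\J(c_Q)\ ,\qquad c_Q=\Str\bigl(e^{-dQ}\bigr)_{\rm top}\ .
\ee
This is a form of Saito's higher residue pairing \cite{Saito,Shklyarov}
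between the Chern character of $Q$ and the volume form of the perturbed
model. It is the Landau-Ginzburg counterpart of the period of the
holomorphic two-form, but we shall use only the following properties.
For polynomials $g$ and homogeneous polynomials $f$,
\begin{align}
\J(\partial_ig-W_i\,g)&=0\ ,\label{J1}\\
\J(e^{-V}f)&=0&&\hbox{if }\deg f<4\ ,\label{J2}\\
\J(e^{-V}f)&=\oint\frac f{W_1\cdots W_N}+O(\psi)&&\hbox{if }\deg f=4\ .
\label{J3}
\end{align}
For the first, integration by parts gives
$-\oint g\prod_{j\ne i}D_j^{-1}e^V$, which has no $W_i$ in the denominator.
For the other two we note that $e^{-V}D_ie^V=D_i+\partial_iV$, and hence
\be
e^{-V}D_1^{-1}\cdots D_N^{-1}e^V
=\prod_i\frac1{W_i+\partial_iV}+\hbox{terms of lower degree}\ ,
\ee
where the right hand side is expanded in $\psi$. The claims now follow by
counting degrees.

Since $c_Q$ has degree $2$, (\ref{J2}) gives
$\varpi_Q=\J\bigl(e^{-V}(e^V-1)c_Q\bigr)$, and so by (\ref{J3})
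\be\label{linear}
\varpi_Q=\ch(Q)(V)+O(\psi^2)\ .
\ee

\subsection{The exact obstruction equations}

Fix a simple collection, and abbreviate $\varpi_i=\varpi_{Q_i}$. In order to
treat all multiplicities at once we take the open string couplings to be
non-commuting variables. Let $A$ be the algebra of formal power series in
the central variables $\psi$ and the paths of $\bar\Gamma$. The trivial path
at $i$ is $e_i$, and an arrow $j\to i$ lies in $e_iAe_j$. Arrows and
$\psi$'s have order one, and $\fn$ is the ideal of series of positive order.
For an algebra $\mathfrak a$ on which the $e_i$ act from both sides we write
\be
C^k\otimes\mathfrak a=\bigoplus_{i,j}C^k(Q_j,Q_i)\otimes e_i\mathfrak ae_j\ .
\ee
Such expressions are multiplied factor by factor, with $\mathfrak a$ even.

The couplings will eventually be replaced by matrices. Let $B$ be a complete
local noetherian $\BC$-algebra with maximal ideal $\fm$ and residue field
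$\BC$, together with a local homomorphism $R\to B$. The main example is
$B=\BC[[\phi]]$. Fix $n$ and an ordering of the summands of $Q_n$. Let $\fu$
be the algebra of matrices of size $\sum_in_i$ over $B$ that are strictly
upper triangular modulo $\fm$, with $e_i$ acting as the projector onto the
copies of $Q_i$. We call $z=(z_\gamma)$ {\it admissible} if
$z_\gamma\in e_i\fu e_j$ for each arrow $\gamma:j\to i$. The powers of $\fu$
tend to zero $\fm$-adically, so every series in $A$ can be evaluated on an
admissible $z$.

\begin{result}{B}
There is a series $\bY\in C^1\otimes\fn$, independent of $n$ and $B$, with
the following properties.

(1) For admissible $z$, the matrix $Q_n+\bY(z)$ factorises $W+V$ if and only
if
\be\label{moment}
\sum_{\alpha\in\Gamma}[z_\alpha,z_{\alpha^*}]
=\bigoplus_i\varpi_i\,\one_{n_i}\ .
\ee

(2) Every factorisation $Q_n+Z$ of $W+V$ with $Z\in C^1\otimes\fu$ is
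conjugate to one of these. If $Z\equiv\bY(z^0)$ modulo $\fm$, one can
arrange that $z\equiv z^0$ and that the conjugation is trivial modulo $\fm$.
\end{result}

The deformations of $Q_n$ itself correspond to $z^0=0$. Taking $B=\BC$ shows
that each bound state is conjugate to some $Q_n+\bY(z^0)$, so that its
deformations are described by the solutions of (\ref{moment}) through $z^0$.
The proof takes three steps.

\subsubsection{Reduction to one equation for each constituent}

We begin with the usual Kuranishi construction. On each complex
$C^*(Q_j,Q_i)$ choose a projector $\pr$ onto representatives of the
cohomology, and an operator $h$ of degree $-1$, such that
\be\label{hodge}
1=\pr+\delta h+h\delta\ ,\qquad
h^2=h\pr=\pr h=\delta\pr=\pr\delta=0\ .
\ee
We identify $\xi_\gamma$ and $\omega_i$ with their representatives. Let
$P=\sum_iQ_i\otimes e_i$ and $X=\sum_\gamma\xi_\gamma\otimes\gamma$, and
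define $Y\in C^1\otimes\fn$ recursively by
\be\label{Y}
Y=X-h(Y^2-V)\ .
\ee
The failure of $P+Y$ to be a factorisation is
\be\label{F}
F=(P+Y)^2-W-V=\delta Y+Y^2-V\ .
\ee
Its projection has the form $\pr F=\kappa=\sum_i\omega_i\otimes\kappa_i$
with $\kappa_i\in e_i\fn e_i$. Since $\pr Y=X$ and $hY=0$, we have
$h\delta Y=Y-X$, and hence $hF=0$. Furthermore $F$ commutes with $P+Y$,
which means that $\delta F=-[Y,F]$. Applying (\ref{hodge}) to $F$ thus gives
\be\label{Fkappa}
F=\kappa-h[Y,F]\ .
\ee
Let $\K\subset A$ be the closed ideal spanned by the products
$m\,\kappa_i\,m'$, where $m$ and $m'$ are monomials of which at least one
has positive order. Iterating (\ref{Fkappa}) shows that
\be\label{FK}
F-\kappa\in C^2\otimes\K\ .
\ee
In particular, $F$ vanishes on an admissible $z$ if and only if all
$\kappa_i$ do. Finally, $\kappa=\pr(Y^2-V)$ and (\ref{darbouxbasis}) imply
\be\label{leading}
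\sum_i\kappa_i\Big|_{\psi=0}=\mu+\hbox{longer paths}\ ,\qquad
\mu=\sum_{\alpha\in\Gamma}[\alpha,\alpha^*]\ .
\ee

\subsubsection{Charge conservation}

The key step is an identity that constrains the $\kappa_i$ to all orders.
Write $[a]$ for the class of $a\in A$ modulo the closed linear span of all
commutators. Consider the algebra spanned by the expressions
$\theta\,a\otimes m$, where $\theta$ is a polynomial differential form,
$a\in\Hom_S(M_j,M_i)$ and $m\in e_iAe_j$, completed with respect to $\fn$.
Put $T(\theta\,a\otimes m)=\theta\Str(a)\otimes[m]$ for $i=j$, and zero
otherwise. Then $T$ commutes with $d$ and vanishes on graded commutators.
Extending $\J$ linearly over $R$, we claim that
\be\label{master}
\sum_i\varpi_i\,[e_i]
=\J\Bigl(e^{-V}\,T\bigl(e^{-F-d(P+Y)}\bigr)_{\rm top}\Bigr)\ .
\ee
This holds for any $Y\in C^1\otimes\fn$, with $F$ defined by (\ref{F}), and
does not require (\ref{simple}).

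To prove it we adapt Quillen's transgression argument \cite{Quillen}. Set
\be
P_s=P+sY\ ,\qquad G_s=P_s^2-W+dP_s\ ,\qquad\nabla_s=d+[P_s,\,\cdot\,]\ ,
\ee
where the commutator is graded. Each term of $G_s$ is a one-form or has
positive order, so $e^{-G_s}$ is a finite sum modulo any power of $\fn$. The
operator $\nabla_s$ is an odd derivation with $T\nabla_s=dT$. From
$d(P_s^2)=dP_s\,P_s-P_s\,dP_s$ one finds
\be
\nabla_sG_s=-dW\ ,\qquad\partial_sG_s=\nabla_sY\ .
\ee
Thus $\nabla_se^{-G_s}=dW\,e^{-G_s}$. As $Y$ anticommutes with $dW$, it
follows that
\be
(d-dW)\,T\bigl(Ye^{-G_s}\bigr)=T\bigl((\nabla_sY)\,e^{-G_s}\bigr)
=-\partial_s\,T\bigl(e^{-G_s}\bigr)\ .
\ee
The top component of the left hand side has the form
$\sum_i(\partial_ig_i-W_ig_i)$. By (\ref{J1}),
$\J\bigl(T(e^{-G_s})_{\rm top}\bigr)$ is therefore independent of $s$. Its
values at $s=0$ and $s=1$ are the two sides of (\ref{master}).
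\smallskip

We now take $Y$ to be the series (\ref{Y}), and expand the right hand side
of (\ref{master}) in powers of $F$. The term without $F$ is $\J(e^{-V}f)$
with $f$ of degree $2$ in the $x_i$, and vanishes by (\ref{J2}). The terms
with two or more factors of $F$ lie in $[\K]$, by (\ref{FK}) and
$\kappa_i\in\fn$. Since $N$ is even and $T$ is cyclic, the linear term is
\be
-\frac1{N!}\,\J\Bigl(e^{-V}\,T\bigl(F\,(dP+dY)^N\bigr)_{\rm top}\Bigr)\ .
\ee
Here the trace has degree $4$. Modulo $[\K]$ we may replace $F$ by $\kappa$,
drop $dY$, and omit the $O(\psi)$ term of (\ref{J3}). By (\ref{disc}) what
remains is $-\sum_i\langle\omega_i\rangle[\kappa_i]=-\sum_i[\kappa_i]$.

Because $[m\kappa_im']=[e_im'me_i\,\kappa_i]$, every element of $[\K]$ has
the form $\sum_i[v_i\kappa_i]$ with $v_i\in e_i\fn e_i$.\footnote{This
includes infinite sums: the map $(v_i)\mapsto\sum_i[v_i\kappa_i]$ is a
continuous linear map between products of finite dimensional spaces, and so
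has closed image.} Hence there are elements $u_i\in e_i+e_i\fn e_i$,
invertible in $e_iAe_i$, such that
\be\label{rho}
\rho=\sum_i\bigl(u_i\kappa_i+\varpi_ie_i\bigr)
\qquad\hbox{satisfies}\qquad[\rho]=0\ .
\ee

\subsubsection{The field redefinition}

Equation (\ref{rho}) says that $\rho$ is a sum of commutators, and by
(\ref{leading}) it reduces to $\mu$ plus longer paths at $\psi=0$. We show
in appendix \ref{app:darboux} that any such element can be brought to its
leading form: there is a continuous $R$-algebra automorphism $\Phi$ of $A$,
which fixes the $e_i$ and is the identity modulo $\fn^2$, such that
$\Phi(\rho)=\mu$. Then
\be\label{normal}
\Phi(u_i)\,\Phi(\kappa_i)=e_i\,\mu\,e_i-\varpi_i\,e_i\ .
\ee
We define $\bY=\Phi(Y)$. By (\ref{FK}), $Q_n+\bY(z)$ is a factorisation
exactly when all $\Phi(\kappa_i)$ vanish on $z$, and by (\ref{normal}) this
is equation (\ref{moment}). This proves part (1). Part (2) is a gauge fixing
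argument, which is given in appendix \ref{app:gauge}.

For a single brane, $r=n_1=1$, the commutators in (\ref{moment}) vanish. In
a one-parameter family such a brane therefore extends modulo $\psi^k$ if and
only if $\varpi_Q\equiv0$ modulo $\psi^k$.

\subsection{A necessary and sufficient condition}

We can now solve (\ref{problem}). Let $V(\psi)$ depend holomorphically on
one parameter, with $V(0)=0$, and write
$\beta\cdot\varpi=\sum_i\beta_i\varpi_i$.

\begin{result}{C}
Let $Q=\bigoplus_iQ_i^{\oplus n_i}$, where the $Q_i$ form a simple
collection and all $n_i\ge1$. The following are equivalent.

(i) $Q$ extends.

(ii) $n$ is a sum of positive roots $\beta$, each of which satisfies
$\beta\cdot\varpi(\psi)\equiv0$.

(iii) Equation (\ref{problem}) has a convergent solution with $\psi=\phi^2$.

Moreover, $Q$ extends analytically if and only if (ii) holds and
$\ch(Q_i)(V'(0))=0$ for every $i$. The solution can then be chosen to
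converge in $\psi$.
\end{result}

It is clear that (iii) implies (i). The linear algebra in the next two
paragraphs is that of \cite[section 3]{CB}.

Suppose that (i) holds. Theorem B gives a solution $z$ of (\ref{moment})
over $\BC[[\phi]]$, and hence over an algebraic closure of $\BC((\phi))$.
Over this field, decompose the representation $(z_\alpha)_{\alpha\in\Gamma}$
into indecomposables. Their dimension vectors add up to $n$, and are
positive roots by Kac's theorem. Let $\pi$ be the projector onto a summand
of dimension $\beta$. It commutes with the $e_i$ and the $z_\alpha$, so
\be\label{tracepi}
\beta\cdot\varpi(\psi(\phi))
=\sum_\alpha\tr\bigl(\pi\,[z_\alpha,z_{\alpha^*}]\bigr)
=\sum_\alpha\tr\bigl([\pi,z_\alpha]\,z_{\alpha^*}\bigr)=0\ .
\ee
Since $\psi(\phi)\neq0$, this proves (ii).

Suppose next that (ii) holds. Solutions of (\ref{moment}) can be added
directly, so it is enough to treat one root $\beta$. Choose an
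indecomposable complex representation $(y_\alpha)$ of $\Gamma$ of dimension
$\beta$, and consider the linear map
\be\label{linmap}
(y_{\alpha^*})\longmapsto\sum_\alpha[y_\alpha,y_{\alpha^*}]
\ \in\ \bigoplus_i{\rm End}(\BC^{\beta_i})\ .
\ee
Under the trace pairing, the annihilator of its image is the endomorphism
algebra of $(y_\alpha)$. Each endomorphism is a scalar plus a nilpotent one,
and the latter is traceless at every vertex. The image therefore contains
$\bigoplus_i\lambda_i\one_{\beta_i}$ for all $\lambda\in\BC^r$ with
$\beta\cdot\lambda=0$. Choose preimages $y_{\alpha^*}(\lambda)$ that depend
linearly on $\lambda$, and put
\be\label{solution}
z_\alpha=\phi\,y_\alpha\ ,\qquad
z_{\alpha^*}=\phi^{-1}\,y_{\alpha^*}\bigl(\varpi(\psi(\phi))\bigr)\ .
\ee
This solves (\ref{moment}), and it vanishes at $\phi=0$ provided that all
$\varpi_i(\psi(\phi))$ are $O(\phi^2)$. For $\psi=\phi^2$ this is always
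true. For $\psi=\phi$ it is true, by (\ref{linear}), if all $Q_i$ are
uncharged. In either case Theorem B yields a formal solution of
(\ref{problem}).

Because $C^1(Q,Q)$ is finite dimensional, (\ref{problem}) is a finite system
of analytic equations in finitely many unknown series. By Artin's theorem
\cite{Artin}, a formal solution of such a system agrees to any given order
with a convergent one. This proves (iii) and the sufficiency of the
condition for analytic extension. Conversely, an analytic extension gives a
solution $z=O(\psi)$ of (\ref{moment}). Then $\varpi_i=O(\psi^2)$, so each
$Q_i$ is uncharged. This completes the proof.

\subsection{More general branes}\label{general}

The argument leading to (\ref{tracepi}) did not use $z(0)=0$. Condition (ii)
is thus necessary for any bound state with multiplicities $n$ to extend. For
a large class of $n$ we can say more. Put
$p(\beta)=1-\frac12(\beta,\beta)$.

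\begin{quote}\itshape
Suppose that $p(n)\ge\sum_tp(\beta^{(t)})$ for every decomposition
$n=\sum_t\beta^{(t)}$ into positive roots. Then a bound state with
multiplicities $n$ extends if and only if $n\cdot\varpi\equiv0$.
\end{quote}

Necessity is the trace of (\ref{moment}). By \cite[Theorem 1.1]{CB}, the
hypothesis means that the moment map is flat as a map to the block diagonal
matrices of total trace zero. If $n\cdot\varpi\equiv0$, the scheme defined
by (\ref{moment}) is therefore flat over $\BC[[\psi]]$. So $\psi$ is not
nilpotent in its complete local ring at the point $z^0$ of the bound state.
There is then a formal arc through $z^0$ on which $\psi\ne0$, and Theorem B
turns it into an extension.

Finally, let $Q$ be a completely arbitrary factorisation that extends. Apply
(\ref{master}) with one vertex, no arrows, $R=\BC[[\phi]]$ and
$Y=Q(\phi)-Q$. Then $F=0$, and (\ref{J2}) gives $\varpi_Q\equiv0$. This is
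the Landau-Ginzburg form of the familiar Hodge condition. Its linear term is
the condition of \cite{BGK}, which thus holds for non-analytic extensions as
well.

\section{The quartic}

\subsection{The double transposition branes}

A line $L_1=L_2=0$ on a smooth quartic gives a decomposition
$W=L_1F_1+L_2F_2$, and hence a factorisation. We grade all of these in the
same way. Appendix \ref{app:lines} shows that distinct lines then form a
simple collection. The quiver $\Gamma$ has no loops, and has one arrow for
each pair of lines that meet.

For $W=x_1^4+x_2^4+x_3^4+x_4^4$ these are the $48$ double transposition
branes. Let $Q(\eta_1,\eta_2)$ be the brane of type (12)(34) with
$L_1=x_1-\eta_1x_2$ and $L_2=x_3-\eta_2x_4$, where $\eta_i^4=-1$. For the
factorisation $x_1^4+x_2^4=JE$ with $J=x_1-\eta x_2$ one has
\be
\partial_1J\,\partial_2E-\partial_1E\,\partial_2J
=4\eta\,(x_1^2+\eta x_1x_2+\eta^2x_2^2)\ .
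\ee
Since $\Str e^{-dQ}$ is multiplicative under tensor products, we get
\be
c_Q=16\sum_{s,t=0}^2\eta_1^{s+1}\eta_2^{t+1}\,
x_1^{2-s}x_2^s\,x_3^{2-t}x_4^t\ .
\ee
The residue factorises into one-variable residues with $D=4x^3+\partial$.
For $j=0,1,2$ it follows from (\ref{Dinv}) that $\oint x^{2-j}D^{-1}x^m$
vanishes unless $m=j+4k$. In that case it equals
$\frac14(-1)^k\bigl(\frac{j+1}4\bigr)_k$, where
$(y)_k=y(y+1)\cdots(y+k-1)$. Thus, for every perturbation,
\be\label{fermat}
\varpi_{Q(\eta_1,\eta_2)}=\frac1{16}\sum_{s,t=0}^2\eta_1^{s+1}\eta_2^{t+1}
\sum_{k\in\NN^4}\bigl(e^V\bigr)_{j+4k}\,
\prod_{i=1}^4(-1)^{k_i}\Bigl(\frac{j_i+1}4\Bigr)_{k_i}\ ,
\ee
where $j=(s,2-s,t,2-t)$, and $(e^V)_m$ is the coefficient of $x^m$ in $e^V$.
Series of this type for geometric periods at Fermat points are due to
Movasati \cite{Movasati}. The periods of the (13)(24) and (14)(23) branes
follow by permuting the variables and multiplying by the sign of the
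permutation. We shall need the two series
\be
f(a)=\sum_{k\ge0}\bigl(\tfrac34\bigr)_k^2\,\frac{a^{2k+1}}{(2k+1)!}\ ,\qquad
g(a)=\sum_{k\ge0}\bigl(\tfrac14\bigr)_k^2\,\frac{a^{2k}}{(2k)!}\ .
\ee

\subsection{Some examples}

\noindent{\bf A square root extension.} For $V=\psi\,x_1^2x_3^2$ only
$s=t=2$ contributes to (\ref{fermat}), and
\be
\varpi_{Q(\eta_1,\eta_2)}=\frac{\eta_1^3\eta_2^3}{16}\,f(\psi)\ .
\ee
The linear term agrees with the charge computed in \cite{BGK}. The
counterexample of that paper is $Q(\eta_1,\eta_2)\oplus Q(\eta_1,-\eta_2)$.
These two lines meet, so $\Gamma$ is of type $A_2$ and $(1,1)$ is a root.
The two periods cancel. By Theorem C this brane has a convergent extension
in $\sqrt\psi$, although it has none in $\psi$.
\medskip

\noindent{\bf A second order obstruction.} For $V=\psi\,x_1^2x_2x_3$ only
$s=0$, $t=2$ contributes, and
\be\label{second}
\varpi_{Q(\eta_1,\eta_2)}=-\frac{\eta_1\eta_2^3}{16}\sum_{k\ge0}
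\bigl(\tfrac14\bigr)_{2k+1}\bigl(\tfrac34\bigr)_k^2\,
\frac{\psi^{4k+2}}{(4k+2)!}
=-\frac{\eta_1\eta_2^3}{128}\,\psi^2+\cdots\ .
\ee
Each of these branes extends to first order and is obstructed at second
order. Yet $Q(\eta_1,\eta_2)\oplus Q(\eta_1,-\eta_2)$ meets both conditions
of Theorem C. It extends analytically, even though neither summand extends
at all.
\medskip

\noindent{\bf An obstruction that the total period does not see.} For the
same perturbation consider $Q(\eta_1,\eta_2)\oplus Q(i\eta_1,-i\eta_2)$.
Both summands are uncharged, and by (\ref{second}) the total period vanishes
to all orders. However, the two lines are disjoint, so the only positive
roots are $(1,0)$ and $(0,1)$. This brane does not extend for any choice of
$\psi(\phi)$.

\subsection{The orbifold line}

Finally we consider the family $V=a\,x_1^2x_2^2+b\,x_3^2x_4^2$ that was
studied in \cite{BGK}. To each line we attach a Gaussian integer $\zeta$:
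\be
\begin{array}{lll}
(12)(34): & x_1=\eta_1x_2\ ,\ x_3=\eta_2x_4\ ,\qquad&\zeta=0\ ,\\
(13)(24): & x_1=\eta_1x_3\ ,\ x_2=\eta_2x_4\ ,&\zeta=-\eta_1\eta_2\ ,\\
(14)(23): & x_1=\eta_1x_4\ ,\ x_2=\eta_2x_3\ ,&\zeta=\eta_1\eta_2\ .
\end{array}
\ee
In the first case no term contributes to (\ref{fermat}). In the other two
cases the terms with $s=t=2$ and $s=t=0$ do. In all three,
\be
\varpi=\frac{g(a)\,g(b)}{16}\,
\bigl(\bar\zeta\,\sigma(a)+\zeta\,\sigma(b)\bigr)\ ,\qquad
\sigma(a)=\frac{f(a)}{g(a)}=a+\frac{a^3}{16}+\cdots\ .
\ee
Put $\zeta(\beta)=\sum_i\beta_i\zeta_i$. By Theorem C, an arbitrary
superposition of the $48$ branes extends along a curve through $a=b=0$ if
and only if its multiplicity vector is a sum of positive roots $\beta$ of
the incidence graph for which
\be\label{curves}
\overline{\zeta(\beta)}\,\sigma(a)+\zeta(\beta)\,\sigma(b)=0
\ee
holds on the curve. A root with $\zeta(\beta)=0$ imposes no condition. Any
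other root selects a single curve, which is determined by the argument of
$\zeta(\beta)$.

This can be checked in two cases. For one (13)(24) brane we have
$\zeta^2=\pm1$. Since $\sigma$ is odd, (\ref{curves}) becomes
$b=-\eta_1^2\eta_2^2\,a$, which is the locus found in \cite{BGK}. For the
two (13)(24) branes with $\eta_1=e^{i\pi/4}$ and $\eta_2=e^{\pm3\pi i/4}$,
which meet, the root $(1,1)$ has $\zeta=1+i$. Then (\ref{curves}) reads
$\sigma(b)=i\sigma(a)$, or
\be\label{check}
b=ia+\frac i8\,a^3+\cdots\ .
\ee
On the other hand, if $b=ia\,(1-a^2/4)^{-1/2}$, the restriction of $W+V$ to
the plane $x_1=\sqrt{b/a}\;x_3$ equals
\be
\Bigl(x_2^2+x_4^2+\frac b2\,x_3^2\Bigr)^2-2\,x_2^2x_4^2\ .
\ee
This is a product of two conics, one of which degenerates to our pair of
lines at $a=0$. Expanding this value of $b$ reproduces (\ref{check}).

\section{Conclusions}

We have shown that the obstructions for the branes built from a simple
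collection on K3 are given exactly by a moment map equation, whose level
consists of the periods of the constituents. For superpositions this decides
whether the brane extends, and shows that the smallest possible ramification
of the bulk parameter is one or two. The only data required are the
intersection form of the constituents and the residues (\ref{period}).

Outside this class our results are less complete. For bound states the
equations (\ref{moment}) remain exact, but we have turned them into a
necessary and sufficient numerical criterion only under the hypothesis of
section \ref{general}. For arbitrary factorisations, which may have open
strings of negative degree, we have a complete answer at first order and
only a necessary condition beyond it. It would be interesting to know
whether the identity (\ref{master}), which holds for them too, leads to a
normal form in that generality.

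\appendix
\section{Technical details}

\subsection{A Darboux lemma with parameters}\label{app:darboux}

The following is a version with parameters of the formal non-commutative
Darboux theorem \cite{Kontsevich,VdB}. Let $\rho\in\bigoplus_ie_iAe_i$
satisfy $[\rho]=0$, and suppose that $\rho|_{\psi=0}$ equals $\mu$ plus paths
of length at least three.

The commutators are spanned topologically by the elements $[e_i,m]$ and
$[\gamma,m]$, with $\gamma$ an arrow and $m$ a monomial. The projection onto
$\bigoplus_ie_iAe_i$ annihilates $[e_i,m]$. It fixes $[\gamma,m]$ if $m$
runs opposite to $\gamma$, and annihilates it otherwise. Hence $\rho$ is a
sum of terms $[\gamma,m]$ with $m$ opposite to $\gamma$. If $m$ contains no
arrow, then $\gamma$ is a loop and the commutator vanishes. Every term of
$\rho$ thus contains at least two arrows, and so $\rho\equiv\mu$ modulo
$\fn^3$.

Suppose inductively that $\rho\equiv\mu$ modulo $\fn^k$ with $k\ge3$. The
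part of $\rho$ of order $k$ is $\sum_\gamma[\gamma,f_\gamma]$, where
$f_\gamma$ has order $k-1$ and runs opposite to $\gamma$. The substitution
\be
\alpha\mapsto\alpha+f_{\alpha^*}\ ,\qquad\alpha^*\mapsto\alpha^*-f_\alpha
\ee
defines an $R$-algebra automorphism of $A$ that fixes the $e_i$. It changes
$\mu$ by $-\sum_\gamma[\gamma,f_\gamma]$ plus terms of order $2k-2\ge k+1$,
and it changes $\rho-\mu$ only in order $k+1$ and higher. The image of
$\rho$ therefore agrees with $\mu$ modulo $\fn^{k+1}$, and again satisfies
our hypotheses. The $k$th substitution is the identity modulo $\fn^{k-1}$,
so the composition of all of them converges to the required automorphism
$\Phi$.

\subsection{Gauge fixing}\label{app:gauge}

Let $Q_n+Z$ factorise $W+V$, with $Z\in C^1\otimes\fu$. Suppose that
$hZ\in C^0\otimes\fu^k$, which is true for $k=1$. Conjugating $Q_n+Z$ by
$1+hZ$ replaces $Z$ by $Z-\delta hZ$ modulo $\fu^{k+1}$. Since
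$h\delta h=h$, the new $hZ$ lies in $C^0\otimes\fu^{k+1}$. In the limit we
reach $hZ=0$. Then (\ref{hodge}) and $\delta Z+Z^2=V$ give
\be
Z=\pr Z-h(Z^2-V)\ ,\qquad\pr Z=\sum_\gamma\xi_\gamma\otimes z'_\gamma
\ee
for some admissible $z'$. This recursion determines $Z$ from $z'$, order by
order in $\fu$, and comparison with (\ref{Y}) shows that $Z=Y(z')$. The map
$z\mapsto\bigl(\Phi(\gamma)(z)\bigr)_\gamma$ is a bijection of the set of
admissible tuples, with inverse given by $\Phi^{-1}$. If $z$ is the preimage
of $z'$, then $Z=\bY(z)$.

If initially $Z\equiv\bY(z^0)$ modulo $\fm$, then $hZ\equiv0$, so all the
conjugations are trivial modulo $\fm$. Applying $\pr$ and the same bijection
over $\BC$ gives $z\equiv z^0$. This proves part (2) of Theorem B.

\subsection{The spectrum between lines}\label{app:lines}

For the quartic all $q_i=\frac12$. The factorisation of a line is
$Q=\sum_{i=1}^2(L_i\,\partial/\partial\theta_i+F_i\,\theta_i)$. It acts on
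the exterior algebra over $S$ in two odd variables $\theta_i$ of degree
$-\frac12$, where $1$ has degree zero. Let $Q'$ belong to a second line,
with coordinate ring $S'=S/(L_1',L_2')$. The projection $M'\to S'$ induces a
quasi-isomorphism $\Hom_S(M,M')\to\Hom_S(M,S')$, since $Q'$ is the
stabilisation of $S'$ \cite{Dyckerhoff}. Write $S'_m$ for the binary forms
of order $m$. The resulting complex vanishes in negative degrees, and begins
in degree zero with
\be
S'_0\longrightarrow S'_1\oplus S'_1\longrightarrow S'_4\oplus S'_2\ .
\ee
Up to signs the maps are $1\mapsto(L_1,L_2)$ and
$(l_1,l_2)\mapsto(F_1l_1+F_2l_2,\ L_1l_2-L_2l_1)$.

The first map vanishes exactly when the two lines coincide, which proves
(\ref{simple}). If they coincide, smoothness of the quartic implies that
$F_1$ and $F_2$ are coprime cubics in $S'$. They have no linear relation, so
$\Ext^1=0$. If the lines are disjoint, $L_1$ and $L_2$ are coordinates on
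the second line. Then $L_1l_2=L_2l_1$ forces $(l_1,l_2)$ to be a multiple of
$(L_1,L_2)$, and again $\Ext^1=0$. If the lines meet in a point, we may
choose the $L_i$ so that $L_1=0$ and $L_2\ne0$ in $S'$. Since $W=0$ in $S'$,
also $F_2=0$ there. The closed elements are the pairs $(0,l_2)$, and
$\Ext^1=S'_1/\BC L_2$ has dimension one.

\end{document}
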